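# Action-angle duality for Sutherland and Ruijsenaars–van Diejen systems associated with arbitrary root systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the trigonometric Sutherland system of any irreducible root system, with any repulsive couplings, is in global action-angle duality with a completed rational system of Ruijsenaars–Schneider–van Diejen type living on $\mathbb C^n$. Fehér and Görbe obtained this for $BC_n$ by Hamiltonian reduction. We prove the corresponding theorem also for the relativistic deformations: the classical Macdonald systems of all root systems, and the van Diejen system with five couplings. Instead of reduction we use the classical limit of the recurrence relations of the associated orthogonal polynomials. The method also gives the hyperbolic dualities, including the self-duality of the five-parameter hyperbolic van Diejen system.

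## 1. Introduction

Integrable many-body systems of Calogero–Sutherland type, as well as their relativistic deformations, exist for every root system [OP, M2]. Ruijsenaars [R1, R2] discovered that the systems of type $A_n$ come in dual pairs. Here we extend the trigonometric and hyperbolic dualities to all root systems.

Consider two Liouville integrable systems $(M,\omega,H)$ and $(\tilde M,\tilde\omega,\tilde H)$, each with its own particle positions. They are in *action-angle duality* if a global symplectomorphism $\mathcal R\colon M\to\tilde M$ turns the positions of either system into action variables of the other. In the trigonometric case the local dual Hamiltonian has incomplete flow, so its phase space has to be completed.

Beyond type $A$, such results have come from matrix models. Pusztai [P1] treated the hyperbolic $BC_n$ Sutherland system. Fehér and Görbe [FG], whose main theorem is our starting point, treated the trigonometric one. They showed that its dual is a rational Ruijsenaars–Schneider–van Diejen (RSvD) system completed to $\mathbb C^n$, and voiced the expectation that duality holds for other root systems. Later, Fehér and Marshall [FM] described a three-parameter Poisson–Lie deformation of this pair, and Pusztai [P2] proved self-duality for a two-parameter family of hyperbolic van Diejen systems. Chalykh and Ryan [CR] obtained the duality of the *complexified* five-parameter van Diejen system at generic couplings. We know of no earlier global duality theorem for the real systems of exceptional type, or for the real van Diejen systems with five couplings.

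The Sutherland Hamiltonian of a root system $\Sigma$ is
$$H=\frac12|p|^2+\frac18\sum_{\alpha\in\Sigma_+}\frac{g_\alpha(g_\alpha+2g_{2\alpha})|\alpha|^2}{\sin^2\frac12\langle\alpha,q\rangle},\tag{1.1}$$
where $q$ varies in a Weyl alcove $A$. For reduced $\Sigma$ its dual will turn out to be
$$\tilde H=\sum_{\mu}\Big[(\hat V_\mu\hat V_{-\mu})^{1/2}\cos\langle\mu,\vartheta\rangle+1-\hat V_\mu\Big],\qquad
\hat V_\mu=\prod_{\langle\mu,\alpha\rangle>0}\Big(1+\frac{g_\alpha}{\langle\lambda,\alpha^\vee\rangle}\Big)^{\langle\mu,\alpha^\vee\rangle}.\tag{1.2}$$
Here $\mu$ runs over the short roots, and $\langle\lambda,\alpha^\vee\rangle>g_\alpha$ for the simple roots $\alpha$. Our main result, Theorem 4.4, gives a symplectomorphism $T^*A\to\mathbb C^n$ realizing this duality, both for (1.1) and for its relativistic deformations. Theorem 5.1 is the hyperbolic counterpart.

That duality is the classical form of bispectrality is an idea of Ruijsenaars, and the completion by oscillator variables goes back to [R2, FA, FG]. We turn the former idea into a proof. We arrange the Harish-Chandra series as a Birkhoff normal form, which converts known properties of orthogonal polynomials into Poisson bracket identities. These identities confine the actions to a chamber and produce global canonical coordinates.

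Section 2 fixes notation and lists the results we quote. Section 3 constructs the commuting Hamiltonians on $T^*A$, and Section 4 develops the dual model. Section 5 treats the hyperbolic systems and Section 6 discusses consequences. An estimate is deferred to the appendix.

## 2. Preparations

### 2.1 Definition of the three families

Let $\Sigma$ be an irreducible crystallographic root system spanning the $n$-dimensional Euclidean space $E$, with Weyl group $W$. Put $R=\{\alpha\in\Sigma\mid2\alpha\notin\Sigma\}$. Thus $R=\Sigma$ unless $\Sigma=BC_n=\{\pm e_j,\pm2e_j,\pm e_j\pm e_k\}$.

Let $\alpha_j$ and $\beta_j$ be the simple roots of $R$ and $\Sigma$. Let $\varpi_j$ be the fundamental weights of $R$, $P$ the weight lattice and $P_+$ its dominant cone. The $\beta_j$ generate a monoid $Q_+$, graded by height, and $\mu\le\nu$ means $\nu-\mu\in Q_+$. We write $\nu^*=-w_0\nu$, with $w_0$ the longest element of $W$, and $\theta$ for the dominant one among the shortest roots of $\Sigma$. The open dominant chamber is $C$, and
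$$A=\{q\in E\mid0<\langle\alpha,q\rangle<2\pi\ \text{ for all }\alpha\in R_+\}.$$
Finally,
$$e^\mu=e^{i\langle\mu,q\rangle},\qquad x_j=e^{-\beta_j},\qquad m_\nu=\sum_{\mu\in W\nu}e^\mu\quad(\nu\in P_+).$$

We treat three families together. Couplings $g_\alpha$ are $W$-invariant and vanish for $\alpha\notin\Sigma$.

* **(S)** (Sutherland.) $\Sigma$ is arbitrary. The couplings are *admissible* if $g_\alpha>0$ and $g_\alpha+g_{\alpha/2}>0$ for all $\alpha\in R$.
* **(M)** (Macdonald.) $\Sigma=R$. We fix either $d_\alpha=1$ or $d_\alpha=|\alpha|^2/2$ and put $t_\alpha=e^{-d_\alpha g_\alpha}$. Admissible means $g_\alpha>0$.
* **(K)** (Koornwinder–van Diejen.) $\Sigma=BC_n$, $d_\alpha=1$, and $t_\alpha=t=e^{-g}$ for $\alpha=\pm e_j\pm e_k$. The other four couplings are the coefficients of $\prod_{k=1}^4(1-a_kX)$. Admissible means that $g>0$, these coefficients are real, and all $|a_k|<1$. We put $s=a_1a_2a_3a_4$.

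The admissible couplings $\mathbf g$ form a connected open set $\mathcal G$. Its closure contains the *free point* $\mathbf g^0$, where $g_\alpha=0$, respectively $g=0$ and $(a_k)=(1,-1,1,-1)$.

In (M) and (K), put $\alpha_*=\alpha/d_\alpha$ and $R_*=\{\alpha_*\mid\alpha\in R\}$. Let $\psi$ be the dominant short root of $R_*^\vee$, and set
$$v_\alpha=\frac{1-t_\alpha e^\alpha}{1-e^\alpha},\qquad V_\mu=\prod_{\alpha\in R,\ \langle\mu,\alpha\rangle>0}v_\alpha^{\langle\mu,\alpha_*\rangle}\quad(\mu\in W\psi).$$
The exception is $\alpha=\pm2e_j$ in (K), where $v_\alpha=\prod_k(1-a_ke^{\alpha/2})^{1/2}/(1-e^\alpha)$.

Let $\rho=\frac12\sum_{\alpha\in\Sigma_+}g_\alpha\alpha$ in (S) and (M), and $\rho=\sum_j\big((n-j)g-\frac12\log s\big)e_j$ in (K). For $\xi\in E_{\mathbb C}$ put $\lambda=\xi+\rho$. The formulae for (K) will be expressible through $y_j=t^{n-j}e^{-\langle\xi,e_j\rangle}$, and in that form they make sense for every $s$.

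The *main symbol* $F(q,\xi)$ and its value $f(\xi)$ at $x=0$ are, in (S),
$$F=\tfrac12|\xi|^2+\tfrac12\sum_{\alpha\in\Sigma_+}g_\alpha\frac{1+e^{-\alpha}}{1-e^{-\alpha}}\langle\alpha,\xi\rangle+\tfrac12|\rho|^2,\qquad f=\tfrac12|\lambda|^2,\tag{2.1}$$
where $|\xi|^2=\langle\xi,\xi\rangle$ is extended bilinearly. In (M) and (K) they are
$$F=\sum_{\mu\in W\psi}V_\mu\big(e^{-\langle\mu,\xi\rangle}-1\big),\qquad f=e^{-\langle\psi,\rho\rangle}\sum_{\mu\in W\psi}\big(e^{\langle\mu,\lambda\rangle}-e^{\langle\mu,\rho\rangle}\big).\tag{2.2}$$
In (K) this reads $f=t^{n-1}\sum_j(y_j^{-1}+sy_j)+\text{const}$.

Next we define $\Phi=(\Phi_1,\dots,\Phi_n)$. In (S) and (M), $\Phi_j(\xi)=\sigma_j(\lambda)$. In (S) the $\sigma_j$ are real basic $W$-invariant polynomials. In (M) they are the sums of $e^{\langle\mu,\lambda\rangle}$ over the orbits of the fundamental weights of $R_*^\vee$. In (K), $\Phi_j$ is the $j$th elementary symmetric function of the $y_k^{-1}+sy_k$. It equals $s^{j/2}\sigma_j(\lambda)$, where $\sigma_j$ is the elementary symmetric function of the $2\cosh\langle\lambda,e_k\rangle$. In all cases $f$ is a polynomial in the $\Phi_j$.

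It remains to define the dual factors. For $\alpha\in R_+$ write $\lambda_\alpha=\langle\lambda,\alpha^\vee\rangle$ and $\bar g_\alpha=g_\alpha+\frac12g_{\alpha/2}$. Put
$$\hat v_{\pm\alpha}=\Big(1\pm\frac{\bar g_\alpha}{\lambda_\alpha}\Big)\Big(1\pm\frac{g_{\alpha/2}}{2\lambda_\alpha}\Big)\ \text{ in (S)},\qquad
\hat v_{\pm\alpha}=t_\alpha^{\mp1/2}\frac{1-t_\alpha^{\pm1}Y_\alpha}{1-Y_\alpha}\ \text{ in (M), (K)},\tag{2.3}$$
with $Y_\alpha=e^{-d_\alpha\lambda_\alpha}$. In (K) this means $Y_{e_j-e_k}=y_j/y_k$ and $Y_{e_j+e_k}=sy_jy_k$, while for the long roots we take instead
$$\hat v_{2e_j}=\frac{(1-sy_j)\prod_{k=2}^4(1-a_1a_ky_j)}{a_1(1-sy_j^2)^2},\qquad
\hat v_{-2e_j}=\frac{a_1(1-y_j)\prod_{2\le k<l\le4}(1-a_ka_ly_j)}{(1-sy_j^2)^2}.\tag{2.4}$$
We set $w_\alpha=\hat v_\alpha\hat v_{-\alpha}$ and
$$\mathcal N_\mu=\prod_{\alpha\in R_+}w_\alpha^{\langle\mu,\alpha^\vee\rangle},\qquad
\hat V_\mu=\prod_{\alpha\in R,\ \langle\mu,\alpha\rangle>0}\hat v_\alpha^{\langle\mu,\alpha^\vee\rangle},\qquad
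U=\sum_{\mu\in W\theta}(\hat V_\mu^\infty-\hat V_\mu).\tag{2.5}$$
Here $\hat V_\mu^\infty$ is the limit of $\hat V_\mu$ as all $\langle\xi,\alpha_j^\vee\rangle\to\infty$. Proposition 4.1 will show that in (K) the function $U$ is symmetric in the $a_k$ and extends to $a_1=0$.

**Lemma 2.1.**

(a) *For $\mathbf g\in\mathcal G$, the map $\Phi$ is real and injective on $\overline C$, with invertible derivative. Moreover, $f\to\infty$ as $\xi\to\infty$ in $\overline C$, locally uniformly in $\mathbf g$.*

(b) *The $w_\alpha$ are positive on $C\times\mathcal G$, and $\mathcal N_{\varpi_j}=\langle\xi,\alpha_j^\vee\rangle G_j$, where $G_j$ is analytic and positive on a neighbourhood of $\overline C\times\mathcal G$.*

(c) *For every complex $\mathbf g$ and every $0\ne\gamma\in E$, the derivative $\partial_\gamma f$ is not identically zero.*

*Proof.* Part (c) and the growth of $f$ are visible from (2.1) and (2.2).

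In (S) and (M) we have $\langle\rho,\alpha_j^\vee\rangle=\bar g_{\alpha_j}>0$, so $\rho+\overline C\subset C$. On $C$ the basic invariants $\sigma_j$ define an injective immersion, which gives (a). A non-simple positive coroot $\alpha^\vee$ is a sum of at least two simple coroots, one of which has the same length as $\alpha^\vee$. Hence $\lambda_\alpha>\bar g_\alpha$ on $\overline C$ for non-simple $\alpha$. Also $\bar g_\alpha>|g_{\alpha/2}|/2$. So on $\overline C$ the function $w_\alpha$ is positive for non-simple $\alpha$, and $w_{\alpha_j}$ is $\langle\xi,\alpha_j^\vee\rangle$ times a positive analytic function. Since $\langle\varpi_j,\alpha_k^\vee\rangle=\delta_{jk}$, (b) follows.

In (K) we have $0<y_1<\dots<y_n\le1$ on $\overline C$, and $y^{-1}+sy$ has negative derivative on $(0,1]$. This gives (a). The numbers $a_ka_l$ lie in the open unit disc and are permuted by conjugation, so $\prod_{k<l}(1-a_ka_ly_j)>0$. Furthermore $|sy_jy_k|<t$, and $y_j/y_k\le t^{k-j}$ for $j<k$. The only factors that can vanish on $\overline C$ are thus $1-y_j/(ty_{j+1})$ and $1-y_n$. They vanish simply on the respective walls, which gives (b). $\square$

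### 2.2 Recall of results on orthogonal polynomials

Let $\hbar>0$, $\hat\xi=-i\hbar\nabla_q$ and $\mathsf q=e^{-\hbar}$. Put $\mathsf q_\alpha=\mathsf q^{d_\alpha}$ in (M), (K) and $\mathsf q_\alpha=1$ in (S). For $\eta\in P_+$, let $P_\eta=m_\eta+\sum_{\eta'<\eta}c_{\eta\eta'}m_{\eta'}$ be, respectively,

* the Heckman–Opdam polynomial with multiplicities $g_\alpha/\hbar$ [HS];
* the Macdonald polynomial of the pair $(R,R_*)$ [M1];
* the Koornwinder polynomial [K].

These polynomials are orthogonal for a non-negative weight function of $q$. Let $N_\eta$ be their squared norms. We quote three facts. We need them only for $\mathbf g$ in some non-empty open subset of $\mathcal G$, because everything we deduce from them is an analytic identity in $\mathbf g$.

**(P1) Commuting operators** ([O] for (S); [C, M2] for (M); [vD1] for (K)). There are commuting $W$-invariant operators $D,D_1,\dots,D_n$ with
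$$DP_\eta=f(\hbar\eta)P_\eta,\qquad D_jP_\eta=\Phi_j(\hbar\eta)P_\eta .$$
In (K), $s$ is replaced by $s/\mathsf q$ in these eigenvalues.

Each operator is a finite sum of terms $c\,\phi(\hat\xi)$. In (S), $\phi$ is a monomial. Otherwise $\phi=e^{\langle\mu,\xi\rangle}$, with $\mu$ a weight of $R_*^\vee$ in (M) and $\mu\in\mathbb Z^n$ in (K). The coefficient $c$ is a polynomial in the $x_j$ and the $(1-\mathsf q_\alpha^ke^{-\alpha})^{-1}$, where $\alpha\in R_+$ and $k\in\mathbb Z$. Its coefficients are entire in $(\hbar,\mathbf g)$ and real for real arguments. Setting $\hbar=0$ and $\hat\xi=\xi$ in $D$ gives $F$.

(In (K), one multiplies the $j$th operator of [vD1] by $(s/\mathsf q)^{j/2}$ and takes triangular combinations.)

**(P2) Norm and evaluation formulae** ([HS]; [C, M2]; [vD2, S]). For a suitable complex point $q_*$, the ratios
$$N_{\eta+\mu}/N_\eta\qquad\text{and}\qquad P_{\eta+\mu}(q_*)/P_\eta(q_*)$$
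are values at $(\hbar\eta,\hbar)$ of meromorphic functions. At $\hbar=0$ these reduce to $\mathcal N_\mu$ and $\prod_{\alpha\in R_+}\hat v_\alpha^{\langle\mu,\alpha^\vee\rangle}$, respectively. For example, in (M) the norm $N_\eta$ is proportional to
$$\prod_{\alpha\in R_+}\frac{(Y_\alpha,\mathsf q_\alpha Y_\alpha;\mathsf q_\alpha)_\infty}{(t_\alpha Y_\alpha,\mathsf q_\alpha Y_\alpha/t_\alpha;\mathsf q_\alpha)_\infty}\qquad\text{at }\xi=\hbar\eta .$$

**(P3) Pieri formula** ([vDE2]; [vDE1]; [vD2, S]). The polynomials $p_\eta=P_\eta/P_\eta(q_*)$ obey
$$\big(m_\theta-m_\theta(q_*)\big)p_\eta=\sum_{\mu\in W\theta}\hat V_\mu(\hbar\eta,\hbar)\,(p_{\eta+\mu}-p_\eta).$$
Here $\hat V_\mu(\xi,\hbar)$ is meromorphic, reduces to $\hat V_\mu$ at $\hbar=0$, and $m_\theta(q_*)=\sum_{\mu\in W\theta}\hat V^\infty_\mu$.

We shall also use the following *uniqueness principle*. An entire function of $(\xi,\hbar)$ is zero if it vanishes at $(\hbar\eta,\hbar)$ for all $\hbar>0$ and all $\eta$ sufficiently deep in $P_+$. Indeed, these points accumulate on $\overline C\times\{0\}$. So the function is divisible by $\hbar$, and the argument can be repeated.

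## 3. The Sutherland picture

Let $F_j(q,\xi)$ be obtained from $D_j$ by setting $\hbar=0$ and $\hat\xi=\xi$. These functions are entire in $(\xi,\mathbf g)$ and rational in $x$, with poles only where some $e^{-\alpha}=1$. Give $(q,\xi)$ the canonical Poisson bracket, so that $i\{\xi,e^\mu\}=\mu e^\mu$. By (P1), the functions $F,F_1,\dots,F_n$ Poisson commute. Comparing the coefficients of $e^\eta$ in the eigenvalue equations gives $F_j|_{x=0}=\Phi_j$.

**Lemma 3.1.** *A power series $G$ in $x$, with coefficients meromorphic in $\xi$ on a ball, vanishes if $\{F,G\}=0$ and $G|_{x=0}=0$.*

*Proof.* A term $e^{-\gamma}c(\xi)$ of minimal height in $G$ gives the coefficient $i\,c\,\partial_\gamma f$ of $e^{-\gamma}$ in $\{F,G\}$. Now apply Lemma 2.1(c). $\square$

In particular, $F$ is the same polynomial in the $F_j$ as $f$ is in the $\Phi_j$. At the free point $F=f$, and therefore $F_j=\Phi_j(\xi)$.

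For $\mathbf g\in\mathcal G$ define $\Gamma\colon A\to E$ by
$$\Gamma=\tfrac12\sum_{\alpha\in\Sigma_+}g_\alpha\cot\tfrac12\langle\alpha,q\rangle\;\alpha\ \text{ in (S)},\qquad
\Gamma=\sum_{\alpha\in R_+}\varphi_\alpha\,\alpha_*\ \text{ in (M), (K)}.\tag{3.1}$$
Here $\varphi_\alpha=\operatorname{Im}\log v_\alpha$, with the principal logarithm taken for each factor of $v_\alpha$. The function $\Gamma$ is analytic in $(q,\mathbf g)$, and tends to $0$ locally uniformly on $A$ as $\mathbf g\to\mathbf g^0$. It is a gradient in $q$, so the substitution
$$\xi=p+i\Gamma(q)\tag{3.2}$$
preserves Poisson brackets. Let $H$ and $H_j$ be the resulting restrictions of $F$ and $F_j$ to
$$M=T^*A=A\times E,\qquad\omega=\sum dq_k\wedge dp_k .$$

In (S) we get $H=\frac12(|p|^2+|\Gamma|^2+|\rho|^2)$. This equals (1.1) by a standard identity, the part of [HS, Theorem 2.1.1] that is quadratic in the multiplicities. In (M) and (K) we have $V_\mu=|V_\mu|e^{i\langle\mu,\Gamma\rangle}$ and $V_{-\mu}=\overline{V_\mu}$, whence
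$$H=\sum_{\mu\in W\psi}|V_\mu|\big(\cosh\langle\mu,p\rangle-\cos\langle\mu,\Gamma\rangle\big).\tag{3.3}$$
In (K) this is van Diejen's Hamiltonian $2\sum_j(|V_{e_j}|\cosh p_j-\operatorname{Re}V_{e_j})$. For $A_n$ in (M), the usual Ruijsenaars–Schneider Hamiltonians are the $H_j$.

**Theorem 3.2.** *For $\mathbf g\in\mathcal G$, the functions $H_1,\dots,H_n$ are real, Poisson commute, and are independent on a dense open subset of $M$. The sublevel sets of $H$ are compact.*

*Proof.* A function that is rational in $x$ and entire in $\xi$ is zero if it vanishes on (3.2). The Jacobian $\det(\partial F_j/\partial\xi_k)$ is non-zero at $x=0$. Independence follows by analyticity.

To prove reality, assume $s>0$ in (K). The other cases follow by analyticity on $\mathcal G$. By (P1), $\overline{H_j}$ is the restriction of
$$F_j(-q,\xi-2i\Gamma)=F_j\big(-w_0q,\;w_0(\xi-2i\Gamma)\big).\tag{3.4}$$
The map $-w_0$ permutes the $x_k$. In (S), $i\Gamma$ is rational in $x$ with value $-\rho$ at $x=0$. In (M) and (K), for the $\mu$ occurring in (P1),
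$$e^{2i\langle\mu,\Gamma\rangle}=\prod_{\alpha\in R_+}(v_\alpha/v_{-\alpha})^{\langle\mu,\alpha_*\rangle}$$
is rational in $x$ with value $e^{-2\langle\mu,\rho\rangle}$ at $x=0$. Hence (3.4) is regular at $x=0$. Its value there is $\Phi_j(w_0(\xi+2\rho))=\Phi_j(\xi)$, because $w_0\rho=-\rho$. It commutes with $F$, since $H$ is real. By Lemma 3.1 it equals $F_j$.

In (S), the potential is bounded below and tends to $+\infty$ at $\partial A$. For $BC_n$ this is seen by writing its one-body part as
$$\frac18\sum_j\Big[\frac{(g_{e_j}+g_{2e_j})^2}{\sin^2(q_j/2)}+\frac{g_{2e_j}^2}{\cos^2(q_j/2)}\Big].$$
For (3.3), compactness is proved in the appendix. $\square$

## 4. The dual picture

We first construct the dual model formally, near $x=0$. We then extract from it identities between analytic functions and continue them to $M$. Finally we use them to write down the duality map.

### 4.1 The formal dual model

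Let $\mathcal M$ be the ring of quotients $a/b$ of entire functions of $(\xi,\hbar,\mathbf g)$ such that $b(\,\cdot\,,0,\mathbf g)\not\equiv0$ for every complex $\mathbf g$. Put $\Pi_\nu=\{\mu\in P\mid-\nu^*\le\mu\le\nu\}$. This set is finite, and $\Pi_{\nu^*}=-\Pi_\nu$.

**Proposition 4.1.** *Fix a complex $\mathbf g$ and a ball $B\subset E_{\mathbb C}$. Consider the Poisson algebra of finite sums of formal series $\sum_{\gamma\in Q_+}e^{\mu-\gamma}c_\gamma(\xi)$, with $\mu\in P$ and $c_\gamma$ meromorphic on $B$. It has an automorphism $\chi$ that preserves the leading term $e^\mu c_0$ and satisfies*
$$\chi(F)=f,\qquad\chi(m_\nu)=\sum_{\mu\in\Pi_\nu}e^\mu\,b_{\nu,\mu}(\xi).\tag{4.1}$$
*The $b_{\nu,\mu}$ are the values at $\hbar=0$ of elements of $\mathcal M$ that give the coefficients of $P_{\eta+\mu}$ in $m_\nu P_\eta$. Moreover,*
$$b_{\nu,\nu}=1,\qquad b_{\nu^*,-\nu}=\mathcal N_\nu,\qquad b_{\theta,0}=U,\qquad
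b_{\theta,\mu}=\prod_{\alpha\in R_+,\ \langle\mu,\alpha\rangle<0}w_\alpha^{-\langle\mu,\alpha^\vee\rangle}\quad(\mu\in W\theta),\tag{4.2}$$
*and the other $b_{\theta,\mu}$ vanish.*

*Proof.* Let $\mathcal A$ consist of the analogous series with coefficients in $\mathcal M$, multiplied by the rule $c(\xi)e^\mu=e^\mu c(\xi+\hbar\mu)$. Commutators in $\mathcal A$ are divisible by $\hbar$, and $[X,Y]/(i\hbar)$ reduces to the Poisson bracket at $\hbar=0$. Expansion in $x$ gives
$$D=f_\hbar+\sum_{\gamma\ne0}e^{-\gamma}c_\gamma\in\mathcal A,$$
where $f_\hbar$ is the eigenvalue function in (P1).

Suppose that the terms of heights $1,\dots,k-1$ are absent, and put
$$S_k=\sum_{\operatorname{ht}\gamma=k}e^{-\gamma}\,\frac{\hbar\,c_\gamma(\xi)}{f_\hbar(\xi)-f_\hbar(\xi-\hbar\gamma)}.$$
By Lemma 2.1(c), $S_k\in\mathcal A$. The map $X\mapsto e^{-S_k/\hbar}Xe^{S_k/\hbar}$ preserves $\mathcal A$, being the exponential of the derivation $[\,\cdot\,,S_k]/\hbar$. It removes the terms of height $k$ from $D$. Iterating, we obtain
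$$T=e^{S_1/\hbar}e^{S_2/\hbar}\cdots,\qquad T^{-1}DT=f_\hbar .$$
At $\hbar=0$, the automorphism $X\mapsto T^{-1}XT$ becomes the composite $\chi$ of the maps $\exp(i\{\,\cdot\,,S_k\})$. This composite acts on series over any ball, and $\chi(F)=f$.

Write $T^{-1}m_\nu T=\sum_{\mu\le\nu}e^\mu B_{\nu,\mu}$, where $B_{\nu,\nu}=1$. Fix admissible $\mathbf g$ and a height $h$, and work modulo terms more than $h$ below the leading one. Only finitely many coefficients then matter. Take $\eta$ deep in $P_+$, with $(\hbar\eta,\hbar)$ outside the zeros of the finitely many denominators and eigenvalue differences involved.

The equation $D\Psi=f_\hbar(\hbar\eta)\Psi$ determines $\Psi=e^\eta+\cdots$ recursively. Hence $Te^\eta=P_\eta$ to the order considered, and likewise for the weights $\eta+\mu$. Applying $m_\nu T=T\sum_\mu e^\mu B_{\nu,\mu}$ to $e^\eta$ shows that $B_{\nu,\mu}(\hbar\eta,\hbar)$ is the coefficient of $P_{\eta+\mu}$ in $m_\nu P_\eta$.

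Since $\overline{m_\nu}=m_{\nu^*}$, orthogonality gives
$$B_{\nu,\mu}(\hbar\eta,\hbar)\,N_{\eta+\mu}=(m_\nu P_\eta,P_{\eta+\mu})=(P_\eta,m_{\nu^*}P_{\eta+\mu}).$$
The right side vanishes unless $-\mu\le\nu^*$. Taking $\mu=\nu$ shows that $B_{\nu^*,-\nu}(\hbar(\eta+\nu),\hbar)=N_{\eta+\nu}/N_\eta$.

By the uniqueness principle, these statements, and the comparison of $B_{\theta,\mu}$ with (P3), are identities in $(\xi,\hbar)$. By analyticity they hold for complex $\mathbf g$. Setting $\hbar=0$ and using (P2) gives (4.1) and (4.2). In particular, for $\mu\in W\theta$ one obtains $b_{\theta,\mu}=\hat V_\mu\prod_{\alpha\in R_+}\hat v_\alpha^{-\langle\mu,\alpha^\vee\rangle}$, which is the stated product. $\square$

### 4.2 Local identities

Choose $\zeta\in E$ such that $\langle\,\cdot\,,\zeta\rangle$ is injective on $P$. Given a local solution $I$ of the equations $\Phi_j(I)=F_j$, put $\delta=i\{\langle I,\zeta\rangle,\,\cdot\,\}$ and
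$$m_{\nu,\mu}=\Bigg(\prod_{\mu'\in\Pi_\nu\setminus\{\mu\}}\frac{\delta-\langle\mu',\zeta\rangle}{\langle\mu-\mu',\zeta\rangle}\Bigg)m_\nu,\qquad
u_j=m_{\varpi_j,\varpi_j},\qquad u^\mu=\prod_ju_j^{\langle\mu,\alpha_j^\vee\rangle}.\tag{4.3}$$
By Lagrange interpolation, $m_\nu=\sum_{\mu\in\Pi_\nu}m_{\nu,\mu}$. These terms will be the Fourier components of $m_\nu$ along the Liouville tori.

**Lemma 4.2.** *Let $X\subset\mathbb C^n$ be a connected open neighbourhood of $x=0$ on which no $e^{-\alpha}$ equals $1$. Suppose that $I\colon X\times B\to E_{\mathbb C}$ is holomorphic, with $\Phi_j(I)=F_j$, $\det\Phi'(I)\neq0$ and $I|_{x=0}=\xi$. Then*
$$\begin{gathered}
i\{I,m_{\nu,\mu}\}=\mu\,m_{\nu,\mu},\qquad\{u_j,u_k\}=0,\\
u_j\,m_{\varpi_j^*,-\varpi_j}=\mathcal N_{\varpi_j}(I),\qquad m_{\nu,\mu}=b_{\nu,\mu}(I)\,u^\mu .
\end{gathered}\tag{4.4}$$
*The last two identities are read with denominators cleared.*

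*Proof.* Up to a factor $e^{\nu'}$, each identity relates holomorphic functions on $X\times B$. It can therefore be checked on Taylor series in $x$, and we may apply $\chi$.

Locally $I$ is a function of the $F_j$. So for any entire function $\phi$, the series $\chi(\phi(I))$ commutes with $f$. By Lemma 2.1(c) it equals its leading term $\phi(\xi)$. Thus $\chi$ turns $\delta$ into the derivation that multiplies $e^\mu c(\xi)$ by $\langle\mu,\zeta\rangle$. Now (4.1) gives
$$\chi(m_{\nu,\mu})=e^\mu b_{\nu,\mu}(\xi),\qquad\chi(u_j)=e^{\varpi_j},$$
and (4.4) follows from (4.2). $\square$

### 4.3 The range of the action variables

The formal model selects one branch of $\Phi^{-1}$. We must show that this branch continues to all of $M$ and takes values in $\overline C$.

**Proposition 4.3.** *For every $\mathbf g\in\mathcal G$ there is a unique map $I\colon M\to\overline C$ with $\Phi_j(I)=H_j$. It is real-analytic and satisfies (4.4). Moreover,*
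$$|u_j|^2=\langle I,\alpha_j^\vee\rangle\,G_j(I).\tag{4.5}$$

*Proof.* Let $\mathcal Y\subset M\times\mathcal G$ consist of the points near which there is a real-analytic $E$-valued solution of $\Phi_j(I)=H_j$ that satisfies (4.4) and whose value at the point lies in $\overline C$. We show that $\mathcal Y$ is open, closed and non-empty.

*Open.* For real $I$ we have $\overline{\delta G}=-\delta\overline G$ for any function $G$. Together with $\overline{m_\nu}=m_{\nu^*}$ and $\Pi_{\nu^*}=-\Pi_\nu$, this gives $\overline{m_{\nu,\mu}}=m_{\nu^*,-\mu}$. So the third identity in (4.4) becomes (4.5). Near a point of $\mathcal Y$ we have $G_j(I)>0$. Hence (4.5) forces $I\in\overline C$ on a whole neighbourhood.

*Closed.* Let a sequence in $\mathcal Y$ converge in $M\times\mathcal G$. Since $H=f(I)$, the corresponding values of $I$ are bounded by Lemma 2.1(a). A subsequence of them converges to some $\xi\in\overline C$. Invert $\Phi$ near $\xi$. As the $H_j$ are real, this gives a real-analytic solution on a connected neighbourhood of the limit point. It agrees with the given solutions near the late terms of the subsequence. Hence it satisfies (4.4) on an open set, and then everywhere by analyticity.

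*Non-empty.* Fix $q^0\in A$ and $\xi^0\in C$. On the segment $\tau x(q^0)$, $0\le\tau\le1$, we have $e^{-\alpha}=\tau^{\operatorname{ht}\alpha}e^{-i\langle\alpha,q^0\rangle}\ne1$. Let $X$ be a thin connected neighbourhood of this segment, and $B$ a small ball about $\xi^0$.

At the free point, $F_j=\Phi_j(\xi)$ and $\Phi'(\xi^0)$ is invertible. For $\mathbf g$ near $\mathbf g^0$, the inverse function theorem therefore gives a solution $I$ on all of $X\times B$. It is close to $\xi$, analytic in $\mathbf g$, and satisfies the hypotheses of Lemma 4.2.

If in addition $\mathbf g\in\mathcal G$, then $\Gamma$ is small near $q^0$. So (3.2) maps a neighbourhood of $(q^0,\xi^0)\in M$ into $X\times B$. There $I$ is real, because $\Phi(\bar I)=\overline{\Phi(I)}=\Phi(I)$ and $\Phi$ is injective near $\xi^0$. Being close to $\xi^0$, it lies in $C$.

Since $M\times\mathcal G$ is connected, it equals $\mathcal Y$. The local solutions glue, and are unique, because $\Phi$ is injective on $\overline C$. $\square$

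By Theorem 3.2, $I$ is a submersion on a dense open set. Consequently $M^0=I^{-1}(C)$ is open and *dense* in $M$.

### 4.4 Global characterization of the dual system

Equation (4.5) suggests the definition
$$z_j=\overline{u_j}\big/\sqrt{G_j(I)},\qquad j=1,\dots,n.\tag{4.6}$$
These functions are real-analytic on all of $M$. We can now state the main result.

**Theorem 4.4.** *Take any of the families (S), (M), (K), with any admissible couplings. Then $\mathcal R=(z_1,\dots,z_n)$ is a real-analytic symplectomorphism*
$$\mathcal R\colon(T^*A,\omega)\longrightarrow\Big(\mathbb C^n,\ \tilde\omega=i\sum_jdz_j\wedge d\bar z_j\Big).$$
*The actions fill $\overline C$, and*
$$I=\sum_j|z_j|^2\varpi_j,\qquad H=f(I),\qquad H_j=\Phi_j(I).\tag{4.7}$$
*The functions $\tilde H_\nu=m_\nu\circ\mathcal R^{-1}$ are real-analytic on $\mathbb C^n$, Poisson commute, and depend only on $q\circ\mathcal R^{-1}$. On $(\mathbb C^*)^n$ write $z_j=|z_j|e^{i\vartheta_j}$ and $\vartheta=\sum_j\vartheta_j\alpha_j^\vee$. Then $(I,\vartheta)$ are Darboux coordinates, and*
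$$\tilde H_\nu=\sum_{\mu\in\Pi_\nu}b_{\nu,\mu}(I)\,\mathcal N_\mu(I)^{1/2}e^{-i\langle\mu,\vartheta\rangle}.\tag{4.8}$$
*In particular, $\tilde H_\theta$ is a globally defined extension of the RSvD type Hamiltonian*
$$\sum_{\mu\in W\theta}\big(\hat V_\mu\hat V_{-\mu}\big)^{1/2}\cos\langle\mu,\vartheta\rangle+U,\tag{4.9}$$
*where the coefficients (2.5) are evaluated at $\xi=I$.*

*Proof.* Put $I_j=\langle I,\alpha_j^\vee\rangle$. By (4.5), $|z_j|^2=I_j$, which gives (4.7).

On $M^0$ we have $u_j=\mathcal N_{\varpi_j}(I)^{1/2}e^{-i\vartheta_j}$. The $I_j$ commute, being local functions of the $H_k$. The first identity in (4.4) gives $\{I_k,\vartheta_j\}=\delta_{jk}$. The real part of $\{\log u_j,\log u_k\}=0$ gives $\{\vartheta_j,\vartheta_k\}=0$. Therefore
$$\omega=\sum_jdI_j\wedge d\vartheta_j=\mathcal R^*\tilde\omega$$
on $M^0$, and by density $\omega=\mathcal R^*\tilde\omega$ on $M$. In particular, $\mathcal R$ is a local diffeomorphism.

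By (4.7), $H$ is bounded on the preimage of any compact set. So $\mathcal R$ is proper by Theorem 3.2. A proper local diffeomorphism onto a connected manifold is a covering. Since $M$ is connected and $\mathbb C^n$ is simply connected, $\mathcal R$ is a diffeomorphism.

Summing the last identity in (4.4) over $\mu$ gives (4.8). This holds first where the denominators are non-zero, and then on all of $(\mathbb C^*)^n$, since each term continues analytically as $m_{\nu,\mu}$. For $\mu\in W\theta$, (4.2) gives
$$b_{\theta,\mu}\,\mathcal N_\mu^{1/2}=\prod_{\alpha\in R_+}w_\alpha^{|\langle\mu,\alpha^\vee\rangle|/2}=(\hat V_\mu\hat V_{-\mu})^{1/2},$$
which yields (4.9). $\square$

## 5. The hyperbolic systems

Proposition 4.1 and Lemma 4.2 hold for complex couplings, so they also apply to a second real form. Put $q=-ir$ with $r\in C$, so that $e^\mu=e^{\langle\mu,r\rangle}$. Take the couplings $g_\alpha$ and $g$ purely imaginary. In (K) let $a_k=e^{-g_k}$ with imaginary $g_k$, and define
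$$\hat g_1=\tfrac12\sum_kg_k,\qquad\hat g_k=g_1+g_k-\hat g_1\quad(k=2,3,4),\qquad s^{1/2}=e^{-\hat g_1}.$$
We assume:

* in (S), $g_\alpha(g_\alpha+2g_{2\alpha})<0$ for all $\alpha\in\Sigma$, so that every term of the potential is repulsive;
* in (M), $t_\alpha\ne1$;
* in (K), $t\neq1$, $\prod_k\sinh\frac12g_k<0$ and $\prod_k\sinh\frac12\hat g_k<0$.

In (M) and (K), multiply $F$ by $e^{\langle\psi,\rho\rangle}$. This amounts to replacing $v_\alpha$ by the normalized factors
$$\mathsf v_\alpha=\frac{\sinh\frac12(\langle\alpha,r\rangle-d_\alpha g_\alpha)}{\sinh\frac12\langle\alpha,r\rangle},\qquad
\mathsf v_{2e_j}^2=\frac{4\prod_k\sinh\frac12(r_j-g_k)}{\sinh^2r_j},\tag{5.1}$$
the second formula applying to the long roots in (K), where also $g_\alpha=g$ for the other roots. These factors satisfy $\mathsf v_{-\alpha}=\overline{\mathsf v_\alpha}$. In (K), divide $F_j$ by $s^{j/2}$. Then $F_j|_{x=0}=\sigma_j(\xi+\rho)$ in all cases.

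Define $\Gamma\colon C\to E$ by (3.1). Now $\varphi_\alpha$ is a continuous argument of $\mathsf v_\alpha$ on $\langle\alpha,r\rangle>0$, chosen $W$-equivariantly and so that $i\Gamma=-\rho$ at $x=0$. Substituting $\xi=p+i\Gamma$ gives commuting functions $H,H_j$ on $C\times E$, with symplectic form $\sum dr_k\wedge dp_k$. The real Hamiltonian $H$ is (1.1) with $-\sinh^2$ in place of $\sin^2$, or (3.3) built from (5.1).

For real $\lambda\in C$, the dual factors obey $\hat v_{-\alpha}=\overline{\hat v_\alpha}\neq0$. In (M) and (K), (2.3) and (2.4) become
$$\hat v_\alpha=\frac{\sinh\frac12d_\alpha(\lambda_\alpha+g_\alpha)}{\sinh\frac12d_\alpha\lambda_\alpha},\qquad
\hat v_{2e_j}=\frac{4\prod_k\sinh\frac12(\langle\lambda,e_j\rangle+\hat g_k)}{\sinh^2\langle\lambda,e_j\rangle}.\tag{5.2}$$

**Theorem 5.1.** *Under the above assumptions there is a real-analytic symplectomorphism $(r,p)\mapsto(\lambda,\vartheta)$ of $C\times E$ onto itself such that $H_j=\sigma_j(\lambda)$ and*
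$$m_\nu=\sum_{\mu\in\Pi_\nu}b_{\nu,\mu}\,\mathcal N_\mu^{1/2}e^{-\langle\mu,\vartheta\rangle},$$
*with coefficients evaluated at $\xi=\lambda-\rho$. In particular,*
$$m_\theta=\tilde H(\lambda,\vartheta):=\sum_{\mu\in W\theta}|\hat V_\mu|\cosh\langle\mu,\vartheta\rangle+U.\tag{5.3}$$

Comparing (5.1) with (5.2), we see that up to an additive constant $\tilde H$ is again a Hamiltonian of family (M) or (K) when $H$ is. The pair $(R,R_*)$ is replaced by $(R_*^\vee,R^\vee)$ in (M), and $g_k$ by $\hat g_k$ in (K).

*Proof.* The conjugate $\overline{H_j}$ is the restriction of $F_j(x,\xi-2i\Gamma)$ taken at the opposite couplings. This function is holomorphic near $x=0$ and commutes with $F$. Its value at $x=0$ is $\sigma_j(\xi+2\rho-\rho)$. By Lemma 3.1, $H_j$ is real.

Fix $p^0\in C$. For a small polydisc $X$ and a small ball $B$ about $p^0-\rho$, the inverse function theorem provides the solution $I$ required in Lemma 4.2. For $r$ deep in $C$ and $p$ near $p^0$, the function $\lambda=I+\rho$ is real and lies in $C$. In the coordinates $(r,p)$, the derivation $i\{I,\,\cdot\,\}$ becomes $\{\,\cdot\,,\lambda\}$. Hence the $m_{\nu,\mu}$ are real, and $u_j=e^{\varpi_j}(1+O(x))$ is positive.

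Let $\mathcal Y\subset C\times E$ consist of the points near which there is a real-analytic $C$-valued solution of $\sigma_j(\lambda)=H_j$ satisfying (4.4), with all $u_j>0$. This set is open and non-empty. The solution is unique, since $\sigma$ is injective on $C$. On $\mathcal Y$ define $\vartheta$ by
$$u_j=\mathcal N_{\varpi_j}^{1/2}e^{-\langle\varpi_j,\vartheta\rangle}.$$
Each $w_\alpha$ depends only on $\lambda_\alpha$, so $\partial_{\varpi_k}\log\mathcal N_{\varpi_j}$ is symmetric in $j,k$. Hence the first two identities in (4.4) say that $(\lambda,\vartheta)$ are Darboux coordinates. The last one gives the formula for $m_\nu$, including (5.3).

Take a sequence in $\mathcal Y$ that converges in $C\times E$. Along it $H$ and $m_\theta$ are bounded. As a function of $\lambda$, $H$ tends to infinity with $|\lambda|$, so $\lambda$ is bounded. By (5.3) and the appendix, $(\lambda,\vartheta)$ then stays in a compact subset of $C\times E$. As in Proposition 4.3, the solution and the identities extend to the limit point. The $u_j$ are positive there. Thus $\mathcal Y$ is closed, and $\mathcal Y=C\times E$.

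Conversely, if $(\lambda,\vartheta)$ stays in a compact set, then $m_\theta$ and $H$ are bounded. The first bound controls $|r|$. The second then confines $(r,p)$ to a compact set, by (1.1) or by the appendix. So our symplectic map is a proper local diffeomorphism of the contractible manifold $C\times E$ to itself. It is therefore a diffeomorphism. $\square$

## 6. Discussion

Theorem 4.4 is an action-angle duality in the sense of the Introduction. The dual positions $I$ are action variables for $H$. The real and imaginary parts of the $m_{\varpi_j}$ provide $n$ global coordinates on $A$, so the positions $q$ are action variables for the dual system. The dual flows are complete, since they are translations in $p$.

To recover the duality of [FG], take (S) with $\Sigma=BC_n$ and, in terms of their parameters $\mu,\nu,\kappa$,
$$g_{e_j\pm e_k}=\mu,\qquad g_{e_j}=\kappa,\qquad g_{2e_j}=\tfrac12(\nu-\kappa).$$
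Admissibility is then their condition $\mu>0$, $\nu>|\kappa|$. The two results agree up to constant rescalings and a shift of the angles.

In family (S) the range of couplings cannot be enlarged. By (4.7), the conclusion of Theorem 4.4 forces $H$ to have compact sublevel sets. This fails as soon as the singular term at one wall of $A$ is absent or attractive.

The dynamical consequences found in [FG] for $BC_n$ now hold in general.

**Proposition 6.1.** *In the setting of Theorem 4.4, the rank of $(dH_1,\dots,dH_n)$ equals the number of non-zero $z_j$. The flow of $H$ is*
$$z_j(\tau)=e^{-i\tau\Omega_j}z_j(0),\qquad\Omega_j=\partial_{\varpi_j}f(I)>0 .$$
*Thus $z=0$ is the only equilibrium, with frequencies $\partial_{\varpi_j}f(0)$. Generic trajectories are dense in their $n$-dimensional Liouville tori.*

*Proof.* The rank and the flow follow from (4.7) and Lemma 2.1(a). In (S) and (M), $f$ is a $W$-invariant function of $\lambda\in C$ with positive definite Hessian. So $\partial_{\alpha_k}f>0$, and $\varpi_j$ is a positive combination of the $\alpha_k$. In (K), $\partial_{e_k}f=t^{n-1}(y_k^{-1}-sy_k)>0$, and the Hessian is diagonal with positive entries $t^{n-1}(y_k^{-1}+sy_k)$. In all cases the frequency map is a local diffeomorphism, so generic frequencies are rationally independent. $\square$

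In (S) the equilibrium frequencies are $\langle\rho,\varpi_j\rangle$. These frequencies, and their relativistic analogues for the classical root systems, were studied in [CS, RS].

We have not treated the compact real forms, the Toda limits, or van Diejen couplings outside the stated ranges. The pair of [FM], in which both phase spaces are $\mathbb C^n$, is a different real form of a limit of (K) and is not a special case of Theorem 4.4. Since Lemma 4.2 holds for all complex couplings, it may be of use for some of these systems as well.

## Appendix A. Some technical details

We prove the compactness statements used in Theorems 3.2 and 5.1.

Let $\mathsf R$ be a reduced irreducible root system, $\Lambda$ the set of short roots of $\mathsf R^\vee$, and $\mathcal D\subset E$ an open convex polyhedron. For $a\in\mathsf R_+$ let $|\mathsf v_a|e^{i\varphi_a}$ be a continuous function on $\mathcal D$. Assume that $|\mathsf v_a|$ is bounded below by a positive constant and that $\varphi_a$ extends continuously to $\overline{\mathcal D}$. Put $\Gamma=\sum_{a\in\mathsf R_+}\varphi_a\,a$ and
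$$K(q,p)=\sum_{\mu\in\Lambda}\Big(\prod_{a\in\mathsf R_+}|\mathsf v_a|^{|\langle\mu,a\rangle|}\Big)\big(\cosh\langle\mu,p\rangle-\cos\langle\mu,\Gamma\rangle\big).$$

**Lemma A.1.** *Suppose that for each closed facet of $\mathcal D$ there is $b\in\mathsf R_+$ such that $|\mathsf v_b|\to\infty$ at the facet and $\langle\Gamma,b^\vee\rangle\in\pi+2\pi\mathbb Z$ on it. Then bounds on $K$ and $|q|$ confine $(q,p)$ to a compact subset of $\mathcal D\times E$.*

*Proof.* All terms of $K$ are non-negative, and $K\ge c\sum_\mu(\cosh\langle\mu,p\rangle-1)$ for some $c>0$. So $p$ is bounded.

Let $q$ tend to a point $q^0$ of the facet belonging to $b$, and choose $\mu\in\Lambda$ with $\langle\mu,b\rangle>0$. Since $\mu$ is short, either $\mu=b^\vee$ or $\langle\mu,b\rangle=1$. In the first case $\cos\langle\mu,\Gamma(q^0)\rangle=-1$. In the second case $\mu-b^\vee$ is the reflection of $\mu$, so it lies in $\Lambda$, and the cosines attached to $\mu$ and $\mu-b^\vee$ at $q^0$ are opposite. Either way, some term contains a positive power of $|\mathsf v_b|$ and has non-positive cosine at $q^0$. This term tends to infinity uniformly in $p$. $\square$

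We apply the lemma three times.

1. To (3.3), with $\mathsf R=R_*$, $\mathcal D=A$ and the factors $v_\alpha$.
2. To its hyperbolic version, with $\mathsf R=R_*$, $\mathcal D=C$ and the factors (5.1).
3. To (5.3), which equals $K(\lambda,\vartheta)$ up to an additive constant. Here $\mathcal D=C$. For reduced $\Sigma$ we take $\mathsf R=R^\vee$ and the factors $\hat v_\alpha$. For $BC_n$ we take $\mathsf R=R$ and replace $\hat v_{2e_j}$ by its square root.

In each case the explicit formulae give the lower bounds and the continuity of the phases. On each facet, the square of the corresponding factor has a pole of order two with negative leading coefficient. In the first application this follows from $t_\alpha<1$ and $\prod_k(1\mp a_k)>0$. In the other two it follows from the assumptions of Section 5. Hence $|\mathsf v_b|\to\infty$, and $2\varphi_b\in\pi+2\pi\mathbb Z$ on the facet.

At an interior point of the facet, the reflection $s_b$ permutes the remaining terms of $\Gamma$. For $\mathcal D=C$ this holds because $s_b$ fixes the point and permutes the other positive roots. For $\mathcal D=A$, write
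$$\Gamma-\varphi_b\,b=\tfrac12\sum_{a\ne\pm b}\varphi_a\,a,\qquad\varphi_{-a}=-\varphi_a,$$
and use that $e^\mu(s_bq)=e^\mu(q)$ for all $\mu\in P$. Thus $\langle\Gamma,b^\vee\rangle=2\varphi_b$ at interior points of the facet. By continuity this holds on the closed facet, as the lemma requires.
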